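\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\vskip 5pt}

\begin{document}

\title{Sharp Thresholds and Near-Majority Bounds\\ for Byzantine Search on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of $n$ unit-speed robots, at most $f$ of them Byzantine, must locate a target on the line. We prove that competitive ratio $3$ is achievable if and only if $8n\ge 21f+9$, and that ratio $\sqrt5$ is achievable if and only if $4n\ge 13f+5$. In terms of the density $\beta=f/n$ of faults, the optimal asymptotic ratio is $\sqrt5$ for $3/10<\beta\le 4/13$, it is $1+\sqrt2$ at $\beta=1/3$, and it is $3$ for $1/3<\beta\le 8/21$. In the hardest case, $n=2f+1$, we prove a lower bound of $6$ for every $f$; the previous lower bound tends to $3$ as $f$ grows. For this case we also give an algorithm with ratio $17/2$ for all $f\ge2$ and $23/3$ for all large $f$. This refutes the conjecture that $9$ is optimal for five robots with two faults.
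\end{abstract}

\section{Introduction}

In the linear search problem of Bellman~\cite{Bellman} and Beck~\cite{Beck}, a robot of unit speed looks for a target at an unknown point of the line. The best possible ratio of search time to target distance is $9$~\cite{BN,BCR}. Czyzowicz et al.~\cite{Byz} introduced a version with $n$ robots, up to $f$ of which may conceal the target or announce a false one. It is solvable exactly when $n\ge 2f+1$, and ratio $9$ is then obtained by keeping the team together. In this paper we study how much can be gained by splitting the team.

\subsection{Motion and communication model}

We use the model of~\cite{Byz}.

\medskip\noindent{\em Robots and their trajectories.}
The robots start at the origin and move with speed at most $1$ under a deterministic algorithm. The target is at a point $z$ with $|z|\ge1$; by scaling, any other positive lower bound gives the same problem. Faulty robots move as instructed, since a robot that strays can only stay silent or expose itself.

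\medskip\noindent{\em Messages and communication.}
On first visiting a point, a robot either {\em claims} that the target is there or stays silent. Everyone hears a claim at once and knows who made it. Reliable robots claim the target and nothing else. A second claim would expose its author, so we ignore all but the first claim of each robot.

\subsection{Preliminaries and notation}

\begin{definition}[Alive Points]
A robot {\em contradicts} a point $z$ if it has visited $z$ without claiming it, or has claimed another point. The point $z$ is {\em alive} while at most $f$ robots contradict it, and {\em dead} afterwards.
\end{definition}

The alive points are exactly the target positions consistent with the run so far. The target is {\em found} when it is the only alive point. Equivalently, it has more claimants than there can be faulty robots not yet exposed by a false claim.

\begin{definition}[Competitive Ratios]
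An algorithm has ratio $c$ if it always finds the target $z$ by time $c|z|$. Let $S(n,f)$ be the infimum of the achievable ratios. For $0<\beta\le\frac12$, let $\hat S(\beta)$ be the infimum of the numbers $\alpha$ for which there is a constant $k$ with $S(\lceil f/\beta\rceil+k,f)\le\alpha$ for all $f\ge1$.
\end{definition}

Clearly $S(n+1,f)\le S(n,f)\le S(n,f+1)$. We write $x^+=\max(x,0)$ and
\[
c=2\mu+1,\qquad s=n-2f-1,\qquad \varphi=(\sqrt5-1)/2 .
\]
For a robot at position $p(t)$ put
\[
u(t)=\frac{t+p(t)}2,\qquad v(t)=\frac{t-p(t)}2 .
\]
The speed limit says precisely that $u$ and $v$ are nondecreasing, and $u+v=t$. A robot that has visited $x>0$ has $u\ge x$. A robot that has not can reach $x$ at time $x+2v$ and no earlier, so it can meet the deadline $cx$ if and only if $v\le\mu x$. On the negative side, $u$ and $v$ exchange roles.

\subsection{Our results}

\begin{theorem}\label{main}
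Let $f\ge1$ and $n\ge 2f+1$.
\begin{enumerate}
\item $S(n,f)\le\sqrt5$ if and only if $4n\ge13f+5$. Equality holds if in addition $3n<10f+4$.
\item $S(3f+2,f)\le1+\sqrt2$, and $\lim_{\beta\uparrow1/3}\hat S(\beta)=\hat S(1/3)=1+\sqrt2$.
\item $S(n,f)\le3$ if and only if $8n\ge21f+9$. Equality holds if in addition $n\le3f+1$.
\item $S(2f+1,f)\ge6$. Moreover, $S(2f+1,f)\le17/2$ for $f\ge2$, and $S(2f+1,f)\le23/3$ for all sufficiently large $f$.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Section~\ref{sec:ub} and the lower bounds in Section~\ref{sec:lb}. The only earlier result needed for Theorem~\ref{main} is $S(3f+1,f)\ge3$, from~\cite{Byz}. Table~\ref{t1} lists consequences for small teams, and Table~\ref{t2} lists our bounds on $\hat S$.

\begin{table}[htb]
\caption{Bounds on $S(n,f)$ for small teams. Entries without a citation are proved here.}\label{t1}
\begin{center}
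\begin{tabular}{|c|c|c|c|c|c|}\hline
$n,f$&$3,1$&$5,2$&$6,2$&$9,3$&$11,3$\\\hline
UB&$7.44$ \cite{CKKS}&$8.12$&$3.682$ \cite{SSZ}&$3$&$\sqrt5$\\\hline
LB&$6$&$6$&$>3$&$3$ \cite{Byz}&$\sqrt5$\\\hline
Previous LB&$5.23$ \cite{KW}&$4.43$ \cite{KW}&$3$ \cite{Byz}&$3$ \cite{Byz}&$2$ \cite{Byz}\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[htb]
\caption{Bounds on $\hat S(\beta)$. The lower bound $\sqrt{13}$ holds for every $\beta>3/7$.}\label{t2}
\begin{center}
{\tabcolsep=1.2mm\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$\beta$&$(\frac3{10},\frac4{13}]$&$(\frac4{13},\frac13)$&$\frac13$&$(\frac13,\frac8{21}]$&$(\frac8{21},\frac25]$&$(\frac25,\frac{29}{68}]$&$(\frac{29}{68},\frac{97}{214}]$&$(\frac{97}{214},\frac{311}{662}]$&$(\frac{311}{662},\frac12]$\\\hline
UB&$\sqrt5$&$1+\sqrt2$&$1+\sqrt2$&$3$&$4$&$5$&$4+\sqrt5$&$7$&$23/3$\\\hline
LB&$\sqrt5$&$>\sqrt5$&$1+\sqrt2$&$3$&$>3$&$>3$&$>3$&$\sqrt{13}$&$\sqrt{13}$\\\hline
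\end{tabular}}
\end{center}
\end{table}

\subsection{Related work}

Search with crash faults, where faulty robots are merely silent, was introduced in~\cite{Crash}, together with the {\em proportional schedules}. Kupavskii and Welzl~\cite{KW} proved these schedules optimal. Their lower bound carries over to Byzantine faults. For $n=2f+1$ it is about $5.23$ at $f=1$ and decreases to $3$.

For Byzantine faults, \cite{Byz} showed that $\hat S$ equals $1$ on $(0,\frac14]$, $2$ on $(\frac14,\frac3{10}]$ and $3$ on $(\frac13,\frac5{14}]$. Between $\frac3{10}$ and $\frac13$ it gave the lower bound $2$ and upper bounds rising from $2.5$ to $3$. Beyond $\frac5{14}$ it gave the lower bound $3$ and upper bounds rising to $9$. It conjectured that $S(3,1)=S(5,2)=9$ and singled out $n=2f+1$ as the main open case. Sun, Sun and Zhang~\cite{SSZ} improved many of the upper bounds beyond $\frac5{14}$ and showed that $S(3,1)<9$. The four upper bounds $4$, $5$, $4+\sqrt5$, $7$ in Table~\ref{t2} are by-products of our ratio-$3$ algorithm, and we have not compared them entry by entry with those of~\cite{SSZ}.

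Czyzowicz, Killick, Kranakis and Stachowiak~\cite{CKKS} proved $S(3,1)\le7.437011$. They observed that Byzantine search with $n=2f+1$ contains the easier problem of evacuation with crash faults, for which they obtained the asymptotic upper bound $4+2\sqrt2$. Our lower bound of $6$ builds on this observation and applies to their problem too.

\section{Upper Bounds}\label{sec:ub}

\subsection{Principles for the design of algorithms}

{\em Resolution of Conflicts.}
Part 1 of the next lemma is the majority rule of~\cite{Byz}. Part 2 allows us to pool votes cast on opposite sides of the origin.

\begin{lemma}\label{vote}
Suppose that $K$ robots have claimed points that are now dead.
\begin{enumerate}
\item If $z$ is alive and $2(f-K)+1$ other robots have visited $z$, then $z$ is the only alive point.
\item If $z\ne z'$ and $2(f-K)+1$ other robots have each visited $z$ or $z'$, then $z$ or $z'$ is dead.
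\end{enumerate}
\end{lemma}
\begin{proof} (Lemma~\ref{vote})
The $K$ robots contradict every alive point, so at most $f-K$ other robots contradict any one alive point. In part 1, at least $f-K+1$ visitors have therefore claimed $z$, and they contradict all other points. In part 2, each of the $2(f-K)+1$ robots contradicts $z$ or $z'$.
\end{proof}

\noindent{\em Search Groups.}
Several of our algorithms send two groups of $f+e$ robots, $e\ge1$, in opposite directions at full speed. A point at which a group makes fewer than $e$ claims dies at once. The {\em conflict} is the first point at which a group makes at least $e$ claims, with ties broken arbitrarily. It occurs no later than the first visit to the target. By symmetry we take it to be on the right, and we designate exactly $e$ of the robots claiming it as {\em the claimants}.

\medskip\noindent{\em Guards.}
Let $r(t)$ be the infimum of the points $x\ge\max(1,t/c)$ that are alive at time $t$. Let $\ell(t)$ be the corresponding distance on the left. Both functions are nondecreasing.

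\begin{lemma}\label{guard}
Suppose that a robot has $u(t_0)\le\mu\ell(t_0)$ and $v(t_0)\le\mu r(t_0)$, and that
\begin{equation}\label{eq:guard}
\mu\,(\ell(t)+r(t))\ge t\qquad\text{for all }t\ge t_0 .
\end{equation}
Then the robot, called a {\em guard}, can move so as to visit the target $z$ by time $c|z|$.
\end{lemma}
\begin{proof} (Lemma~\ref{guard})
Keep the robot as far left as the constraint $v\le\mu r$ allows:
\[
u(t)=\max\Big\{u(t_0),\ \sup_{t_0\le t'\le t}\big(t'-\mu r(t')\big)\Big\}.
\]
Since $r$ is nondecreasing, both $u$ and $t-u$ are nondecreasing, so this is a legal motion. By~\eqref{eq:guard}, $u(t)\le\mu\ell(t)$. If $z>0$, then $v(cz)\le\mu r(cz)\le\mu z$, so at time $cz$ the robot is at or beyond $z$. The case $z<0$ is symmetric.
\end{proof}

In our applications \eqref{eq:guard} holds without the votes that guards cast after $t_0$, so these votes may be ignored when computing $\ell$ and $r$.

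\subsection{Algorithms for $\beta\le\frac13$}

\begin{theorem}\label{ub:sqrt2}
$S(3f+2,f)\le1+\sqrt2$.
\end{theorem}
\begin{proof} (Theorem~\ref{ub:sqrt2})
Let $c=1+\sqrt2$. Send $f+1$ robots each way at full speed forever. The other $f$ robots wait until time $1$ and then act as guards. By Lemma~\ref{vote}(2), one of $\ell(t),r(t)$ is at least $t$. The other is at least $t/c$, and $\mu(1+1/c)=1$, so \eqref{eq:guard} holds. Hence $2f+1$ robots visit the target by its deadline.
\end{proof}

\begin{theorem}\label{ub:sqrt5}
If $4n\ge13f+5$, then $S(n,f)\le\sqrt5$.
\end{theorem}
\begin{proof} (Theorem~\ref{ub:sqrt5})
Here $\mu=\varphi$. Let $e=\lceil(f+1)/4\rceil\le f$, so that $n\ge3f+e+1$. Use search groups $L$ and $R$ of size $f+e$, and keep a group $C$ of $f-e+1$ robots at the origin. Rescale so that the conflict is at the point $1$, at time $1$.

Split the $f$ members of $R$ other than the claimants into a set $E$ of size $e$ and a set $R'$ of size $f-e$. The set $E$ turns and runs left. The rest of $R$, and all of $L$, run on. The group $C$ waits until time $2\varphi$ and then runs right. There is one exception: at the first time $y\in[1,1/\varphi]$, if any, at which $-y$ survives the visit of $L$, the group $C$ starts running left for good.

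{\em Case 1: the exception does not occur.} The point $1$ has $2f+1$ visitors by time $\sqrt5$, so by then it is found or dead. A target $z>1$ is visited by the $2(f-e)+1$ robots of $R'\cup C$ by time $z+2\varphi$. A target $-y$ has $y>1/\varphi$, so it is visited by $L\cup E$ by time $y+2\le\sqrt5\,y$, and $|L\cup E|=f+2e\ge2(f-e)+1$. In both cases Lemma~\ref{vote}(1) applies with $K=e$.

{\em Case 2: the exception occurs at time $y$.} At that time $C$ has $u=\max(y/2,\,y-\varphi)\le\varphi y$, since $y\le1/\varphi=\varphi/(1-\varphi)$. A target on the left has distance at least $y$, so the $2f+1$ robots of $L\cup C$ visit it in time. Suppose that the target is $z>0$. As $-y$ is alive at time $y$, at least $2e$ members of $L$ have claimed it, and Lemma~\ref{vote}(2) shows that $1$ is dead and $z>y$. By the same lemma, $-y$ is dead at time $z$. Now Lemma~\ref{vote}(1) applies with $K=3e$, because $|R'|=f-e\ge2(f-3e)+1$.
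\end{proof}

\subsection{Algorithms for $\frac13<\beta<\frac12$}

We state the ratio-$3$ algorithm in a form that permits a late start, so that it can also end a recursion. Fix $\mu\ge1$.

\begin{definition}
A pair $(N,F)$ is {\em $\lambda$-solvable} if, for all $X\ge1$ and $0\le h\le\lambda X$, there is a procedure for $N$ robots standing at the origin at time $2h$ with the following properties.
\begin{enumerate}
\item It begins by sending at least $F+1$ robots at full speed to each of $X$ and $-X$.
\item It finds the target $z$ by time $c|z|$, provided that by time $X+2h$ all points of $(-X,X)$ are dead and $f-F$ robots outside the team have claimed dead points.
\end{enumerate}
\end{definition}

Under this proviso, Lemma~\ref{vote} and the remarks on search groups hold within the team with $F$ in place of $f$. Only points outside $(-X,X)$ count as conflicts. If $(n,f)$ is $0$-solvable, then $S(n,f)\le c$.

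\begin{lemma}\label{solv}
The pair $(N,F)$ is $\lambda$-solvable in each of the following cases.
\begin{enumerate}
\item[(a)] $N\ge3F+2$ and $\lambda\le\mu-\frac12$.
\item[(b)] $8N\ge21F+9$ and $\lambda\le\mu-1$.
\item[(c)] $\lambda\le\mu-1$, and for some $1\le e\le F$ with $N\ge2F+2e$ the pair $(N-e,F-e)$ is $\frac{\mu}{\mu-\lambda}$-solvable.
\end{enumerate}
\end{lemma}
\begin{proof} (Lemma~\ref{solv})
(a) Send $F+1$ robots each way forever. Another $F$ wait at the origin and become guards at time $t_0=X+2h\le2\mu X$. From then on $\min(\ell,r)\ge X$, and $\max(\ell,r)\ge t-2h$ by Lemma~\ref{vote}(2). So Lemma~\ref{guard} applies, and the target gets $2F+1$ visitors in time.

\smallskip
(b) Leaving surplus robots idle, assume that $N=2F+1+b$ with $b=\lceil(5F+1)/8\rceil$. Put $e=\min(2b-F,\lceil b/2\rceil)\ge1$ and $M=b+1-2e\ge0$. Then
\begin{equation}\label{eq:e}
e\le2b-F\qquad\text{and}\qquad 2b+3e\ge2F+1 .
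\end{equation}
Indeed, $2b+3e$ either equals $8b-3F$ or is at least $7b/2>2F$.

Use search groups of size $F+e$ and keep $M$ {\em scouts} at the origin. Let the conflict be at $x\ge X$, at time $t_0=x+2h$. From then on the robots move as follows.
\begin{itemize}
\item A {\em left party} of $b\le F+1$ members of the left group runs on.
\item A {\em right party} of size $\rho=\min(b+e,F+M)$ runs right. It consists of the $M$ scouts and $\rho-M$ members of the right group other than the claimants. The claimants run on as well.
\item All remaining robots become guards.
\end{itemize}
At time $t_0$ we have $\ell,r\ge x$, and each guard has $u,v\le x+h\le\mu x$. Inequality~\eqref{eq:guard} holds for $t\le t_0+x$, because $t_0+x\le2\mu x$.

From time $t_0+x$ on, $x$ has at least $F+e+M$ visitors, and $F+e+M+b\ge2F+1$ by~\eqref{eq:e}. So Lemma~\ref{vote}(2) gives:
\begin{equation}\label{eq:xdead}
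\text{if a negative point visited by the left party is alive at a time $t\ge t_0+x$, then $x$ is dead.}
\end{equation}
Let $t>t_0+x$, and suppose that $x'$ and $-y$ are both alive, with $0<x',y<t-t_0$. They have been visited by the right and left party respectively, and $x$ is dead by~\eqref{eq:xdead}. But $b+\rho\ge2(F-e)+1$ by~\eqref{eq:e}, contrary to Lemma~\ref{vote}(2). Hence $\ell+r\ge(t-t_0)+x=t-2h$. Now $\mu(t-2h)\ge t$ holds at $t=t_0+x$, and hence later, which proves~\eqref{eq:guard}.

A target $z>0$ is reached by the scouts at time $t_0+z\le cz$. So all $2F+1$ robots outside the left party visit it in time. If the target is on the left, then $x$ is dead by the deadline, by~\eqref{eq:xdead}. The left party and the guards supply $N-e-\rho\ge2(F-e)+1$ visitors. In both cases Lemma~\ref{vote}(1) applies.

\smallskip
(c) This is the exchange of robots from~\cite{Byz}, postponed as long as possible. Use search groups of size $F+e$ and let the conflict be at $x$. Both groups continue to distance $X'=\mu x-h\ge(\mu-\lambda)x\ge x$ and return to the origin, arriving at time $2h'$ with $h'=\mu x$. Drop the claimants and start the procedure for $(N-e,F-e)$ with parameters $X',h'$. Take the $F-e+1$ robots that it sends right from the old left group, and vice versa. Every point $z$ with $x\le|z|\le X'$ then has $2F+1$ visitors by time $|z|+2h'\le c|z|$. If one of these points is the target, it is found in time. Otherwise they all die, and the proviso of the new procedure is met.
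\end{proof}

\begin{theorem}\label{ub:3}
If $8n\ge21f+9$, then $S(n,f)\le3$. Furthermore,
\[
\hat S(2/5)\le4,\qquad \hat S(29/68)\le5,\qquad \hat S(97/214)\le4+\sqrt5,\qquad \hat S(311/662)\le7 .
\]
\end{theorem}
\begin{proof} (Theorem~\ref{ub:3})
The first statement is Lemma~\ref{solv}(b) with $\mu=1$ and $\lambda=0$.

For the others, write $b=N-2F-1$ and apply (c) with $e=\lceil b/2\rceil$. (If $e>F$, then (a) applies instead.) This preserves $m=N-F$ and multiplies $b$ by at least $3/2$. The size condition of (a) holds once $b\ge m/2$, and that of (b) once $b\ge5m/13$. Starting from $0$, the successive values of $\lambda$ are
\[
0,1\ \ (\mu=\tfrac32\text{ or }2),\qquad 0,1,\mu-1\ \ (\mu=\tfrac{3+\sqrt5}2),\qquad 0,1,\tfrac32,2\ \ (\mu=3).
\]
We finish with (a) when $\mu=\frac32$ and with (b) otherwise. So it suffices that $s\ge\varepsilon(n-f)$, with $\varepsilon=\frac13,\frac{10}{39},\frac{20}{117},\frac{40}{351}$ respectively. This condition reads $n\ge\frac{2-\varepsilon}{1-\varepsilon}f+\frac1{1-\varepsilon}$.
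\end{proof}

\subsection{An algorithm for $n=2f+1$}

The robots follow a proportional schedule~\cite{Crash} with expansion factor $3$, but a robot backs up when it would otherwise lose touch with an alive point. Reversals within a leg also occur, at fixed times, in~\cite{CKKS}; ours are triggered by the votes. Backing up may make a robot miss later points. On the other hand, each exposed liar allows one robot to skip a point. We show that the second effect pays for the first.

Let $10/3\le\mu\le4$, let $\sigma\ge0$ be an integer, and put
\[
q=3^{1/n},\qquad Q=q^2,\qquad P=2\mu/3-1\ge11/9,\qquad \tau=\lceil\log_Q(2/P)\rceil .
\]
Note that $\tau-1<\log_Q(18/11)<n/4\le f$. Let $k(z)$ be the number of claims made by time $4|z|$ at points of modulus less than $|z|$. It is nondecreasing in $|z|$. Put $e(z)=\sigma$ if $\sigma\le k(z)<\tau$, and $e(z)=0$ otherwise.

\medskip\noindent{\em Legs.}
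For $i\in\mathbb Z$, leg $i$ belongs to robot $i\bmod n$ and has {\em size} $w=q^i$. It heads right for even $i$ and left for odd $i$. On a rightward leg we call $u$ the {\em advance} and $v$ the {\em level}; on a leftward leg the names are exchanged. A leg of size $w$ starts at level $w$ and ends when the advance reaches $3w$. The robot then starts leg $i+n$, which has size $3w$ and the opposite direction.

If the level never changes, the robot runs at full speed and turns at distance $2w$, at time $4w$. Initially each robot goes to the position that this undisturbed schedule gives it at time $1$.

\medskip\noindent{\em Backing up.}
A point $x$ {\em binds} a leg of size $w$ at time $t'$ if the leg heads for the other side of the origin, $x$ is alive, $t'\le c|x|$, and
\[
2w/3<|x|<3w/(\mu Q^{e(x)}).
\]
The robot advances as fast as it can while keeping its advance at most $\mu|x|$ for every binding $x$. Thus its level at time $t$ is
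\begin{equation}\label{eq:level}
\max\big\{w,\ \sup\{t'-\mu|x| : x\text{ binds the leg at a time }t'\le t\}\big\}.
\end{equation}
The set of binding points only shrinks, so this is a legal motion, as in Lemma~\ref{guard}. The level never exceeds $3w(1+1/\mu)\le3.9w$. Applied to the previous leg, this shows that a leg of size $w$ starts by time $2.3w$, when \eqref{eq:level} still equals $w$. A point $x$ affects \eqref{eq:level} only after time $w+\mu|x|>4|x|$, when $e(x)$ is known.

\begin{lemma}\label{zig}
This algorithm has ratio $c=2\mu+1$, provided that
\begin{equation}\label{eq:A}
\frac2{3Q^j}+\frac{3qQ^j-\mu+1}{\mu Q^\sigma}<1\qquad(0\le j<\tau-\sigma)
\end{equation}
and, if $\sigma>0$, also\footnote{These inequalities are strict, so the proof is unaffected if the robots refresh the set of alive points only at sufficiently frequent discrete times. No instantaneous feedback is needed.}
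\begin{equation}\label{eq:B}
\frac23+\frac{3qQ^j-\mu+1}{\mu}<Q^{(j-\sigma)^+}\qquad(0\le j<\tau).
\end{equation}
\end{lemma}
\begin{proof} (Lemma~\ref{zig})
Fix a point $z$ and put $y=|z|$. The sizes of the legs heading for the side of $z$ form a geometric progression of ratio $Q$. Those with $y/2\le w<9y/2$ are the {\em legs of $z$}, and each robot has exactly one. Such a leg {\em fails} if its robot has not visited $z$ by time $y+2\max(w,3y/2)$. Let $D(z)$ be the number of failing legs. A robot that is at or beyond $z$ at level $h$ on such a leg has visited $z$ by time $y+2h$.

{\em Step 1: why a leg fails.} The level equals $w$ until the advance reaches $2\mu w/3$, when the robot is at distance $Pw$. So a failing leg has $w<y/P\le9y/11$, and hence $D(z)\le\tau$. For such a leg, $w\le3w-y<3y/2$ and $6w-y<4y$. If its level stayed at most $3w-y$ until time $6w-y$, the leg would end at or beyond $z$ and would not fail. So some point $x$, the {\em cause} of the failure, binds the leg at a time $t'<4y$ with
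\begin{equation}\label{eq:cause}
3w-y<t'-\mu|x|,\qquad\text{and}\qquad |x|<3w/\mu<3y/4 .
\end{equation}

{\em Step 2: if $k:=k(z)<\tau$, then $D(z)\le(k-\sigma)^+$.} We use induction on $\lfloor\log_{4/3}y\rfloor$. For $y<4/3$ there are no causes, and so no failures. Let $x$ be a cause, and let $\theta(x)$ be the number of claims at $x$ by time $4y$. Then $k(x)+\theta(x)\le k$, and $D(x)\le(k(x)-\sigma)^+$ by induction.

Put $i=D(x)+\theta(x)\le f$. The $f+1+i$ smallest legs of $x$ have size less than $\frac32qQ^i|x|$. At least $f+1+\theta(x)$ of them do not fail. Since $x$ is alive at time $t'$, it follows that $t'<|x|+3qQ^i|x|$. Writing $V=3w$ for the leg whose failure $x$ causes, we get from~\eqref{eq:cause}
\begin{equation}\label{eq:V}
V\ge 3y/2,\qquad \mu Q^{e(x)}|x|<V<y+(3qQ^i-\mu+1)|x| .
\end{equation}

Call $x$ {\em far} if $k(x)\ge\sigma$ and {\em near} otherwise. For a far cause, $e(x)=\sigma$ and $i\le k-\sigma$. So \eqref{eq:V}, and \eqref{eq:A} with $j=k-\sigma$, give
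\[
V\in I:=\big[\tfrac32y,\ \tfrac32y\,Q^{(k-\sigma)^+}\big).
\]
For a near cause, $i=\theta(x)$, so \eqref{eq:V} and \eqref{eq:B} give
\[
V\in J_x:=\big[B_x,\ B_xQ^{(\theta(x)-\sigma)^+}\big),\qquad B_x=\max(\tfrac32y,\ \mu|x|).
\]
If every $J_x$ lies in $I$, then at most $(k-\sigma)^+$ legs fail. Otherwise some $J_x$ extends beyond the right end of $I$. Every far cause has larger modulus than this $x$, so the legs it makes fail have $V\ge B_x$, and hence $V\in J_x$. Thus the intervals of the near causes cover all failures, and
\[
D(z)\le\sum_{x\text{ near}}(\theta(x)-\sigma)^+\le(k-\sigma)^+ .
\]

{\em Step 3: correctness.} Steps 1 and 2 give $D(z)+e(z)\le k(z)$ in all cases. Suppose that $z$ is alive at time $cy$, and consider a leg of $z$, of size $w$. If $w\le\mu y$ and the leg does not fail, its robot has visited $z$. If $w>\mu Q^{e(z)}y$, then the robot's previous leg, of size $w/3$, starts before time $cy$ and is bound by $z$ until then. Its advance at time $cy$ is at most $\mu y$, so this robot has also visited $z$. At most $e(z)$ legs have sizes between these two ranges. Hence $z$ has at least $n-k(z)$ visitors by time $cy$.

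Now consider the target and the finitely many claimed points. Among them choose $z$ of least modulus that is alive at time $c|z|$. All claimed points of smaller modulus are dead by then. So Lemma~\ref{vote}(1) applies with $K=k(z)$, as $n-2K=2(f-K)+1$. Thus $z$ is the target and has been found.
\end{proof}

\begin{theorem}\label{ub:maj}
$S(2f+1,f)\le17/2$ for all $f\ge2$, and $S(5,2)\le8.12$. For all sufficiently large $f$ we have $S(2f+1,f)\le23/3$, and hence $\hat S(1/2)\le23/3$.
\end{theorem}
\begin{proof} (Theorem~\ref{ub:maj})
Write $g=Q^j$. The left side of~\eqref{eq:A} is convex in $g$, so it suffices to check it at the ends of an interval.

For $\mu=15/4$ and $\sigma=0$, condition~\eqref{eq:A} reads $2.5/g+3qg<6.5$, where $1\le g<4/3$. It holds at $g=1$, since $q<1.25$ for $n\ge5$. For $n=5,7$ this is the only value of $g$, because $Q>4/3$. For $n\ge9$ we have $q<1.13$, and it holds at $g=4/3$ as well. For $n=5$ we may instead take $\mu=3.56$. Then $\tau=1$, and the left side of~\eqref{eq:A} is less than $0.998$.

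Finally let $\mu=10/3$ and $\sigma=\lceil\log_Q1.13\rceil$. As $n\to\infty$ we have $q\to1$ and $Q^\sigma\to1.13$. So it suffices to verify
\[
\frac2{3g}+\frac{0.9g-0.7}{1.13}<1\ \text{ on }[1,1.45],\qquad
0.9g-\frac1{30}<\max\Big(1,\frac g{1.13}\Big)\ \text{ on }\Big[1,\frac{18}{11}\Big].
\]
The first expression is below $0.85$ at $g=1$ and below $0.996$ at $g=1.45$. The second inequality need only be checked at $g=1.13$ and $g=18/11$, where it reads $0.983\ldots<1$ and $1.439\ldots<1.448\ldots$. The bound on $\hat S(1/2)$ follows from $S(2f+2k+1,f)\le S(2(f+k)+1,f+k)$ with $k$ a large constant.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Fix an algorithm with ratio $c=2\mu+1$. A robot is {\em available} for $z$ if it has visited $z$ or can still reach it by time $c|z|$. Since $u+v=t$, for $x,y>0$ we have:
\begin{equation}\label{eq:both}
\text{after time $\mu(x+y)$, a robot available for both $x$ and $-y$ has visited one of them.}
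\end{equation}

\begin{lemma}\label{avail}
Suppose that at some time $z$ is alive, at most $f$ claims have been made, and exactly $K$ of them are at points other than $z$. Then at least $2(f-K)+1$ of the other $n-K$ robots are available for $z$. Equivalently, at most $s+K$ of them are unavailable.
\end{lemma}
\begin{proof} (Lemma~\ref{avail})
Suppose that at most $2(f-K)$ are available. Let the new visitors of $z$ among them claim $z$ until there are $f$ claims in all, and let there be no other claims. If the total stays below $f$, no new robot contradicts $z$. If it reaches $f$, then $z$ has $f-K$ claimants, so at most $K+(f-K)$ robots contradict it by time $c|z|$. Either way $z$ is alive at time $c|z|$, and so is every unvisited point. Thus the algorithm fails when the target is $z$.
\end{proof}

The adversary {\em holds} an alive point $z$ as follows. A new visitor of $z$ stays silent unless this would kill $z$, in which case it claims $z$. Simultaneous visitors are treated one at a time, and no claims are made elsewhere. We write $K(t)$ for the number of claims by time $t$. In this section a {\em non-claimant} is a robot that has made no claim so far.

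\begin{theorem}\label{lb:sqrt5}
If $3n<10f+4$, then $S(n,f)\ge\sqrt5$. If $4n<13f+5$, then $S(n,f)>\sqrt5$. If $\beta>4/13$, then $\hat S(\beta)>\sqrt5$.
\end{theorem}
\begin{proof} (Theorem~\ref{lb:sqrt5})
By monotonicity assume that $n=3f+1+\delta$ with $0\le\delta\le f$, and let $\mu<0.64$. Hold the point $1$. A robot that visits $1$ by time $1.7$ has $u(0.99)\ge0.64$, so at time $0.99$ it is unavailable for $-1$. By Lemma~\ref{avail} there are at most $f+\delta$ such robots, and so $K(1.7)\le\delta$.

Let $x_0=1$, and consider $T_0\le1.7$ and $y_0>T_0$ with $\mu(x_0+y_0)<T_0$. Let $R_0$ be the set of non-claimants available for both $x_0$ and $-y_0$ at time $T_0$. By Lemma~\ref{avail},
\begin{equation}\label{eq:R0}
|R_0|\ge(2f+1)+2(f-K(T_0))+1-n\ge f+1-3\delta .
\end{equation}
Nobody has visited $-y_0$. So the members of $R_0$ have $u\le\mu y_0$ and, by~\eqref{eq:both}, have visited $1$. If $\mu<\varphi$, we can take $T_0=1/\varphi$ and $y_0<1/\mu$. Then $R_0$ is empty, so $3\delta\ge f+1$. This proves the first statement.

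Now suppose that $\Delta=f+1-4\delta>0$, and fix an integer $m>n/\Delta$. For $j=0,\dots,m$, choose $T_j$ slightly above $\mu x_j/(1-\mu)$, then $y_j$ slightly above $T_j$ with $\mu(x_j+y_j)<T_j$, and then $x_{j+1}$ slightly above $\mu y_j$. Since $\varphi^2=1-\varphi$, there is a $\mu>\varphi$, depending only on $m$, for which these sequences increase and $T_m\le1.7$. Define $R_j$ as above, using $x_j,y_j,T_j$.

At time $T_j$, a member of $R_j$ has visited $x_j$ and has $u<x_{j+1}$ and $v>\mu$. So it does not visit $x_{j+1}$ before time $1+2\mu>1.7$. Hence the sets $R_j$ are disjoint. Also, up to time $1.7$ a point $x_j$ with $j\ge1$ is contradicted only by visitors of $1$ outside $R_0$. By~\eqref{eq:R0} there are fewer than $f$ of these, so $x_j$ is alive. Lemma~\ref{avail} now gives $|R_j|\ge4(f-K)+2-(n-K)\ge\Delta$, where $K=K(T_j)$. Thus $m\Delta\le n$, a contradiction.

For $4/13<\beta<1/3$ and $n=f/\beta+O(1)$, one value of $m$ serves for all large $f$. This proves the last statement.
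\end{proof}

The next proof shows that, while few lies have been told, the algorithm can replace only a few of the robots leading the search on the right.

\begin{theorem}\label{lb:sqrt2}
For every $c<1+\sqrt2$ there is an $\varepsilon>0$ such that no algorithm has ratio $c$ when $n\le(3+\varepsilon)f+1$.
\end{theorem}
\begin{proof} (Theorem~\ref{lb:sqrt2})
Assume that $0.6<\mu<1/\sqrt2$ and $n=3f+1+\delta$ with $0\le\delta\le\varepsilon f$. Rescale so that targets at distance at least $1/2$ are allowed. Hold the point $1$, and put
\[
A(t)=\{\text{robots with }u(t)>\mu t\},\qquad C(t)=\bigcap_{0.9t\le t'\le t}A(t').
\]
Let $K=K(t)\le f$. Lemma~\ref{avail}, applied to unvisited points just beyond $-t$, gives $|A(t)|\le f+\delta+2K$. Likewise, at most $f+\delta+2K$ robots have $v(t)>\mu t$.

{\em Claim: if $t\ge0.9$ and $5\delta+16K\le f$, then $|C(t)|>f-\delta-4K$.}
Suppose not. Take $y$ slightly above $t$, then $x$ slightly above $\mu y$, and then $t^*$ slightly above $\mu(x+y)$, so that $t^*<1.21t$ and $t^*<x+y$. Increasing $t^*$ if necessary, assume that $t^*>t$. From time $t$ on, hold $-y$ instead of $1$.

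A robot that visits $-y$ by time $t^*$ has $v(t)>0.79t>\mu t$. So at most $\delta+3K$ new claims are made by then. A robot outside $C(t)$ had $u(t')\le\mu t'<x$ at some time $t'\in[0.9t,t]$. It cannot reach $x$ before time $x+1.8(1-\mu)t>1.23t$. Hence at time $t^*$ at most $|C(t)|+\delta+4K\le f$ robots contradict $x$, and both $x$ and $-y$ are alive.

No robot has visited both points, and $x>\mu y$ and $y>\mu x$. With~\eqref{eq:both}, this shows that no robot is available for both. Lemma~\ref{avail} gives $n\ge4(f-\delta-4K)+2$, that is, $5\delta+16K>f$. This proves the claim.

Return to the run in which $1$ is held, and let $T=1+\sqrt2$. As $(2\mu-1)T<1$, there are times $0.9=t_0<\dots<t_m=T$, depending only on $\mu$, with
\[
0.9\,t_{j+1}\le t_j\qquad\text{and}\qquad t_{j+1}<1+2(1-\mu)t_j .
\]
Put $A_j=A(t_0)\cup\dots\cup A(t_j)$. By the second inequality, a robot that first visits $1$ during $(t_j,t_{j+1}]$ lies in $A(t_j)$. Hence $K(t_{j+1})\le(|A_j|-f)^+$. By the first, $C(t_{j+1})\subseteq A(t_j)\cap A(t_{j+1})$. So whenever the claim applies at $t_{j+1}$,
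\[
|A_{j+1}|\le|A_j|+2\delta+6K(t_{j+1}).
\]
Start from $|A_0|\le f+\delta$. For small $\varepsilon$, induction shows that the claim applies at each step, that $K(T)=O(\delta)$, and that $|A_m|\le f+O(\delta)$. The constants depend only on $\mu$. The claim at time $T$ then gives $|A_m\setminus A(T)|=O(\delta)$.

Finally, $\mu(1+T)<T$. So for $y$ close enough above $T$, a robot available at time $T$ for both $1$ and $-y$ has visited $1$ and lies in $A_m\setminus A(T)$. By Lemma~\ref{avail} there are at least $f+1-\delta-2K(T)$ such robots. Thus $f+1=O(\delta)$, which is false for small $\varepsilon$.
\end{proof}

We turn to ratios above $3$.

\begin{theorem}\label{lb:13}
If $3s\le f$, then $S(n,f)\ge\sqrt{13}$. Hence $\hat S(\beta)\ge\sqrt{13}$ for $\beta>3/7$.
\end{theorem}
\begin{proof} (Theorem~\ref{lb:13})
If $3\le c<\sqrt{13}$, then $\mu(1+\mu)<3$. Choose $y>\mu$ and $T$ with $\mu(1+y)<T<3$. By symmetry assume that, in the run without claims, $-1$ gets its $(f+1)$st visitor no later than $1$ does. Hold $1$. No robot visits both $1$ and $-1$ before time $3$, so $K(T)\le n-(f+1)-f=s$.

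At time $T$ at most $s$ robots are unavailable for $1$. They include all visitors of $-y$, so at most $2s$ robots contradict $-y$, and it is alive. By~\eqref{eq:both}, a non-claimant available for $-y$ is either unavailable for $1$ or one of the at most $f$ silent visitors of $1$. Lemma~\ref{avail} gives $2(f-s)+1\le s+f$, a contradiction.
\end{proof}

\begin{theorem}\label{lb:3}
If $8n<21f+9$, then $S(n,f)>3$. If $\beta>8/21$, then $\hat S(\beta)>3$.
\end{theorem}
\begin{proof} (Theorem~\ref{lb:3})
Given an integer $m$, take $\mu>1$ so close to $1$ that $(\mu,1.05)$ contains $m$ disjoint intervals of the form $[y,\mu y]$. Put $\eta=\lfloor n/m\rfloor$. We show that no algorithm has ratio $2\mu+1$ if
\begin{equation}\label{eq:eta}
2s\ge f+\eta\qquad\text{and}\qquad 8s\le5f-\eta .
\end{equation}
This suffices. For the first statement we may assume that $s=\lfloor5f/8\rfloor$ and take $m>n$. Then \eqref{eq:eta} holds unless $f\in\{1,3\}$, and these cases follow from Theorem~\ref{lb:13}. For the second we may assume that $\beta<2/5$. Then $s/f$ tends to a limit in $(\frac12,\frac58)$, and one value of $m$ serves for all large $f$.

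Hold $1$ until time $1.6$. At that time each robot has at most one of $u,v$ above $1$. So we can choose one of the intervals $[y,\mu y]$ such that at most $\eta$ robots have $u(1.6)$ or $v(1.6)$ in it. Call these robots {\em borderline}. The following facts hold in every continuation of the run.
\begin{enumerate}
\item[(i)] A robot that visits $y$ by time $2.1$, or visits $1$ during $(1.6,2.1]$, has $u(1.6)\ge y$. For a visit to $y$ by time $1.6$ this is clear, and otherwise $v(1.6)\le0.55$. The mirror statement holds too.
\item[(ii)] A robot available for both $y$ and $-y$ at time $2.1$ is borderline. Indeed, by~\eqref{eq:both} it has visited one of them, it has had no time to visit both, and (i) applies.
\item[(iii)] Up to time $2.1$, the point $-y$ is alive as long as there are at most $f-s$ claims. Indeed, its visitors have $v(1.6)\ge y$, so they are unavailable for $1$ at time $1.6$ and number at most $s$.
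\item[(iv)] If $K'=K(2.1)\le f-s$, then $y$ is dead at time $2.1$. Otherwise (ii), (iii) and Lemma~\ref{avail} give $n-K'\le2(s+K')+\eta$. Then $2f+1\le s+3K'+\eta\le3f-2s+\eta$, contrary to~\eqref{eq:eta}.
\end{enumerate}

{\em Step 1: holding $1$ until time $2.1$ produces more than $f-s$ claims.}
Suppose that it produces $K'\le f-s$. At time $2.1$, at least $n-f-K'-s=f+1-K'$ robots are available for $1$ without having visited it. They have $v\le\mu<y$, so by~\eqref{eq:both} they are unavailable for $-y$. By (iii), at most $s+K'$ non-claimants are unavailable for $-y$. So by (ii), at most $s+K'-(f+1-K')+\eta$ non-claimants have visited $y$. The number of robots contradicting $y$ is therefore less than $3K'+s-f+\eta\le2f-2s+\eta\le f$. This is contrary to (iv).

{\em Step 2: $K:=K(1.6)\le2s-f$.}
Apply Step 1 to the run in which $-1$ is held instead. In that run at least $2f-s+1$ robots visit $-1$ by time $2.1$, and they have $p(0.9)\le0.2$. The two runs agree until time $0.9$, and a robot that visits $1$ by time $1.6$ has $p(0.9)\ge0.3$. So there are at most $n-(2f-s+1)=2s$ such visitors.

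{\em Step 3: switching to $y$.}
By Step 2 and~\eqref{eq:eta}, $K\le f-s$. So by (iii) and Lemma~\ref{avail}, at time $1.6$ at most $s+K+\eta$ non-claimants have $u\ge y$. By Step 1 and (i), more than $f-s-K$ of them have not yet visited $1$. The number of robots contradicting $y$ at time $1.6$ is thus at most
\[
K+(s+K+\eta)-(f-s-K)\le8s-4f+\eta\le f .
\]
So $y$ is alive, and from now on we hold $y$ instead of $1$. By (i), this creates at most $(2K+s+\eta-f)^+$ new claims by time $2.1$. The total is at most $\max(K,\,7s-4f+\eta)\le f-s$, and $y$ is still alive. This is contrary to (iv).
\end{proof}

Our last bound uses only the run without claims. It therefore also holds for the evacuation problem of~\cite{CKKS}, where every robot must likewise remain available for each point with at most $f$ visitors.

\begin{theorem}\label{lb:6}
$S(2f+1,f)\ge6$ for every $f\ge1$.
\end{theorem}
\begin{proof} (Theorem~\ref{lb:6})
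Suppose that an algorithm has $\mu=5/2$, and consider the run without claims. By Lemma~\ref{avail}, every robot is available for every alive point. Write $|z|+2g(z)$ for the time at which $z$ gets its $(f+1)$st visitor and dies. Then $g(z)\le\frac52|z|$. We use the following fact and its mirror image.
\begin{itemize}
\item[$(*)$] If a robot has $v(t)>\frac52x$, and before time $t$ it never visits $x$ while $x$ is alive, then $u(t)\ge2g(x)-\frac32x$.
\end{itemize}
Indeed, $x$ must be dead by the last time at which $v=\frac52x$, and that time is at most $\frac52x+u(t)$.

For $x>0$, let $U(x)$ be the value of $u$ for the first visitor of $x$ on its arrival. Define $V(x)$ in the same way from $v$ and $-x$. Every robot that has visited $x$ has $u\ge U(x)\ge x$, and similarly on the left. Two sets of $f+1$ robots intersect, so some robot visits each of $x$ and $-y$ by the time that point dies. According to which it visits first,
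\begin{equation}\label{eq:dich}
g(-y)\ge U(x)\qquad\text{or}\qquad g(x)\ge V(y).
\end{equation}
Taking $x=y$ shows that
\[
a_0=\limsup_{x\to\infty}\ \max\{x/U(x),\ x/V(x)\}\in[\tfrac25,1].
\]

Let $\varepsilon>0$ be small, and put $a=a_0+\varepsilon$ and $h=\frac52(1-a_0)+\varepsilon$. After a reflection if necessary, there are arbitrarily large $x$ with $x/U(x)$ arbitrarily close to $a_0$. Choose one, and change the unit of length so that $U(x)$ is slightly above $\frac52$. Then some robot has $u>\frac52$ and $v\le h$ at the same moment. Moreover, $U(y),V(y)\ge y/a$ for all $y\ge\min(ah,\frac13)$, which covers all points used below.

At that moment the robot has visited no point $-y$ with $y>ah$, since $V(y)>h$. So $(*)$ gives
\begin{equation}\label{eq:G}
g(-y)\le(3y+2h)/4\qquad(ah<y\le1).
\end{equation}
With~\eqref{eq:dich}, this yields
\begin{equation}\label{eq:gx}
g(x)\ge V(y)\qquad\text{whenever }ah<y\le1\text{ and }x>a(3y+2h)/4 .
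\end{equation}

Let $W=V(1)$, so that $1/a\le W\le\frac72$. Define $y^*$ by $a(3y^*+2h)/4=\frac25W$. If $y^*>1$, then \eqref{eq:gx} with $y=1$ gives $g(x)\ge W>\frac52x$ for some $x$, which is impossible. So $y^*\le1$. Also $y^*>ah$. As $W\ge1/a$, this follows from $a^2h(2+3a)<\frac85$, which holds for small $\varepsilon$ because the maximum of $a^2(1-a)(2+3a)$ on $[0,1]$ is $0.60\ldots<0.64$.

Let $x$ increase to $\frac25W$, and let $y$ increase to $y^*$ in~\eqref{eq:gx}. In the limit, $2g(x)-\frac32x$ is at least
\[
E=\frac{2y^*}a-\frac35W=\Big(\frac{16}{15a^2}-\frac35\Big)W-\frac{4h}{3a}.
\]
Every robot reaches $-1$ with $v\ge W>\frac52x$. We apply $(*)$ to two of them. The first visitor of $-1$ arrives with $u=W-1$. Either it has visited $x$, so that $u\ge x/a$, or $(*)$ applies to it. Next, at most $f$ robots visit $x$ while it is alive. So $(*)$ applies to one of the first $f+1$ visitors of $-1$, and this robot arrives with $u\le g(-1)$. Using~\eqref{eq:G}, we obtain
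\begin{equation}\label{eq:final}
W-1\ge\min\Big\{\frac{2W}{5a},\ E\Big\}\qquad\text{and}\qquad E\le\frac{3+2h}4 .
\end{equation}
Let $\varepsilon\to0$. By compactness, \eqref{eq:final} has a solution with $\frac25\le a\le1$, $h=\frac52(1-a)$ and $W\ge1/a$. We show that it has none. Regard $E=E(W)$ as an increasing affine function of $W$, and put $W_1=a/(a-\frac25)$, which is infinite if $a=\frac25$.

{\em Case 1: $W\ge W_1$.} With $b=1-a\in[0,\frac35]$ we compute
\[
60a(a-\tfrac25)\Big(E(W_1)-\frac{3+2h}4\Big)=1-21b+239b^2-75b^3\ge1-21b+194b^2>0,
\]
since $21^2<4\cdot194$. So the second inequality in~\eqref{eq:final} fails.

{\em Case 2: $1/a\le W<W_1$.} Here $W-1<2W/(5a)$, so \eqref{eq:final} requires $E(W)-W+1\le0$. But this affine function is positive at both ends of the range:
\begin{align*}
15a^3\big(E(1/a)-1/a+1\big)&=16-74a^2+65a^3>0,\\
15a(a-\tfrac25)\big(E(W_1)-W_1+1\big)&=36-76a+41a^2>0 .
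\end{align*}
The cubic has its minimum on $[0,1]$ at $a=148/195$, where it exceeds $1.7$. The quadratic has negative discriminant. If $a=\frac25$, the function is increasing and the first line suffices. This completes the proof.
\end{proof}

\section{Discussion}

We have determined exactly which pairs $(n,f)$ admit ratio $\sqrt5$ and which admit ratio $3$. Together with~\cite{Byz}, our results give $\hat S(\beta)$ for every $\beta\le8/21$ outside the interval $(4/13,1/3)$. They show that $\hat S$ jumps from $2$ to $\sqrt5$ at $3/10$, and from $1+\sqrt2$ to $3$ at $1/3$.

We have not determined $\hat S$ on $(4/13,1/3)$ or beyond $8/21$. Nor have we closed the case $n=2f+1$, where for large $f$ the optimal ratio lies between $6$ and $23/3$. Two questions seem natural next. Can Byzantine search with $2f+1$ robots match the evacuation ratio $4+2\sqrt2$ of~\cite{CKKS}? And does the lower bound $6$, whose proof needs any two sets of $f+1$ robots to intersect, persist in the limit as $\beta$ increases to $1/2$?

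\begin{thebibliography}{9}

\bibitem{BCR} R. Baeza-Yates, J. Culberson and G. Rawlins. Searching in the plane. {\em Information and Computation}, 106:234--252, 1993.

\bibitem{Beck} A. Beck. On the linear search problem. {\em Israel Journal of Mathematics}, 2:221--228, 1964.

\bibitem{BN} A. Beck and D. J. Newman. Yet more on the linear search problem. {\em Israel Journal of Mathematics}, 8:419--429, 1970.

\bibitem{Bellman} R. Bellman. An optimal search. {\em SIAM Review}, 5:274, 1963.

\bibitem{Byz} J. Czyzowicz, K. Georgiou, E. Kranakis, D. Krizanc, L. Narayanan, J. Opatrny and S. Shende. Search on a line by Byzantine robots. In {\em ISAAC}, 2016. arXiv:1611.08209.

\bibitem{CKKS} J. Czyzowicz, R. Killick, E. Kranakis and G. Stachowiak. Search and evacuation with a near majority of faulty agents. In {\em ACDA}, 2021. Full version: arXiv:2605.08355.

\bibitem{Crash} J. Czyzowicz, E. Kranakis, D. Krizanc, L. Narayanan and J. Opatrny. Search on a line with faulty robots. In {\em PODC}, 2016.

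\bibitem{KW} A. Kupavskii and E. Welzl. Lower bounds for searching robots, some faulty. In {\em PODC}, 2018. arXiv:1707.05077.

\bibitem{SSZ} X. Sun, Y. Sun and J. Zhang. Better upper bounds for searching on a line with Byzantine robots. In {\em Complexity and Approximation}, LNCS 12000, Springer, 2020.

\end{thebibliography}

\end{document}
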